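\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\F{{\mathbb F}}
\def\PG{{\rm PG}}
\def\AG{{\rm AG}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Tr{{\rm Tr}}
\def\N{{\rm N}}
\def\T{{\rm T}}
\def\e{\varepsilon}

\begin{document}
\baselineskip=16pt

\title{On Cameron--Liebler line classes of $\PG(3,q)$,\\ $q$ a power of three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E20. Secondary 05B25; 05E18; 11T24.}}

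\begin{abstract}
Let $q=3^n$, $n\ge 2$, and identify $\AG(3,q)$ with $\F_{q^3}$. Each point is given a weight, which is a Kloosterman sum depending on its norm. It is shown that every line missing the origin has weight $q$ or $-q$, and that both of the resulting line sets are Cameron--Liebler line classes of $\PG(3,q)$. For $n$ odd their parameters are $(q+1)^2/2$ and $(q+1)(q-3)/2$. This is the first infinite family with these parameters, and it accounts for the value $336$ found by computer for $q=27$ by Rodgers. In particular, $\AG(3,3^n)$ has a non-trivial Cameron--Liebler line class for every $n\ge 2$. For $n\ge4$ even, new classes with parameter $(q^2-1)/2$ are obtained. The distribution of the lines of these classes on points and planes is determined, together with their stabilizer.
\end{abstract}

\section{Introduction}

A {\em spread} of the projective space $\PG(3,q)$ is a set of $q^2+1$ lines partitioning its points. A set $\cL$ of lines is a {\em Cameron--Liebler line class with parameter $x$} if it shares exactly $x$ lines with every spread. The complement of $\cL$ is then a class with parameter $q^2+1-x$. The lines through a point form a class with parameter $1$, and so do the lines in a plane. These examples, the empty set, the disjoint union of two such examples and their complements are called {\em trivial}. A class containing no line of a given plane is a Cameron--Liebler line class of the corresponding affine space $\AG(3,q)$, see \cite{DMSS}. The notion comes from the study of collineation groups with equally many orbits on points and on lines \cite{CL}, and several equivalent definitions can be found in \cite{Pen}. The main question on these objects is which parameters occur.

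Necessary conditions on $x$ are given in \cite{GM, Met}, whereas constructions are scarce. Up to complements and to adding trivial classes, the parameters of the known infinite families are
\begin{itemize}
\item $(q^2+1)/2$, for $q$ odd \cite{BD, CP1, CP2, GMP};
\item $(q^2-1)/2$, for $q\equiv 5, 9\pmod{12}$ \cite{DDMR, FMX};
\item $(q+1)^2/3$, for $q\equiv 2\pmod 3$ \cite{FMRXZ};
\end{itemize}
see also the list in \cite[Section 1.1]{KMW}. The last two families grew out of the computer searches of Rodgers \cite{Rod, RodT}, who prescribed a cyclic group of order $q^2+q+1$. In \cite{RodT} he also found a class with parameter $336$ in $\PG(3,27)$, which to our knowledge has remained sporadic. Indeed, for $q=3^n$ with $n\ge 5$ odd, the only non-trivial parameter we have found in the literature is $(q^2+1)/2$. For these $q$ it violates the condition $\binom{x}{2}\equiv 0\pmod{q+1}$ satisfied by affine classes \cite{DMSS}, so that no non-trivial class of $\AG(3,q)$ was known.

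Here we solve both problems. We work with the group of Rodgers, and, as in \cite{FMRXZ}, we attach to a line an irreducible cubic polynomial. The way of handling the resulting counts has some resemblance to the study by Ceria and Pavese \cite{CePa} of the arc $\{(1,t,t^{2^h},t^{2^h+1})\}$ in even characteristic. They decide how many points of the arc lie in a plane (dually, how many osculating planes contain a point) by looking at chords. The answer is always one for one of the two kinds of chords, real or imaginary, and the imaginary case is treated over $\F_{q^2}$. The point orbit distribution of a line is then reduced to conditions on an absolute trace. Our counts involve the curve $\{(1,t,t^3,t^4)\}$ in characteristic three. The point orbits of our group are weighted by means of a pair of conjugate elements of $\F_{q^2}$. The square of the weight of a line is then, in general, $q^2$ times the size of a plane section of that curve in $\PG(3,q^2)$, and a trace condition on the chords forces this size to be one.

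Throughout the paper $q=3^n$, $n\ge2$. Section~\ref{sec:sections} deals with the plane sections. In Section~\ref{sec:lines} we construct two disjoint Cameron--Liebler line classes. If $n$ is odd, they yield classes for each of the six parameters
\[
\frac{(q+1)(q-3)}{2}+i,\qquad \frac{(q+1)^2}{2}+i,\qquad i=0,1,2 .
\]
Combined with \cite{FMRXZ, DMSS}, this shows that, for a prime power $r\not\equiv1\pmod 3$, the space $\AG(3,r)$ has a non-trivial class if and only if $r>3$. We then count the lines of our classes through each point and in each plane and compute their stabilizer. It follows that, for $n\ge 4$ even, they are not equivalent to the classes of \cite{DDMR, FMX}, although the parameter is the same. For $q=27$ we recover the parameter of the example of Rodgers, but we have not compared the two line sets.

\section{Preliminaries}

For a power $r$ of $3$, let $\Tr_{r|3}$ be the absolute trace of $\F_r$, let $\psi_r(x)=\omega^{\Tr_{r|3}(x)}$, where $\omega=e^{2\pi i/3}$, and let $\eta_r$ be the quadratic character of $\F_r$, with $\eta_r(0)=0$. We write $\Tr$, $\psi$, $\eta$ when $r=q$. Note that $\psi_r(x^3)=\psi_r(x)$ and that $4=1$ in $\F_r$. Set
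\[
\e=\eta(-1)=(-1)^n,\qquad g=\sum_{t\in\F_q}\psi(t^2).
\]
The following facts can be found in \cite[Chapter 5]{LN}. We have $g^2=\e q$ and, for $a,b\in\F_q$, $a\neq0$,
\begin{equation}\label{gauss}
\sum_{t\in\F_q}\psi(at^2+bt)=\eta(a)\,g\,\psi(-b^2/a),\qquad \sum_{t\in\F_q}\eta(t^2-a)=-1 .
\end{equation}
The {\em Kloosterman sum} $\cK(a)=\sum_{t\in\F_q^*}\psi(t+a/t)$, $a\ne 0$, satisfies $|\cK(a)|\le 2\sqrt q$ and $\cK(a^3)=\cK(a)$.

Fix a non-square $\delta\in\F_q$ and define
\begin{equation}\label{def-f}
f(y)=\sum_{\lambda\in\F_q^*}\eta(\lambda^2-\delta)\,\psi(\lambda y),\qquad y\in\F_q .
\end{equation}

\begin{lemma}\label{lem-f}
The function $f$ takes integer values. Moreover
\[
\sum_{y\in\F_q}f(y)=0,\qquad f(0)=\e-1,\qquad f(y)=\cK(\delta y^2)+\e\ \mbox{ for } y\ne0 .
\]
\end{lemma}
\begin{proof}
The terms of \eqref{def-f} given by $\lambda$ and $-\lambda$ add up to an integer, because $\psi(z)+\psi(-z)\in\{2,-1\}$. The first identity follows from the orthogonality of characters, and the second one from \eqref{gauss} and $\eta(-\delta)=-\e$. For $a\ne0$, the equation $t+a/t=s$ has $1+\eta(s^2-a)$ solutions, so $\cK(a)=\sum_{s}\eta(s^2-a)\psi(s)$. Taking $a=\delta y^2$ and $s=\lambda y$ we get $\cK(\delta y^2)=f(y)+\eta(-\delta)$.
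\end{proof}

\begin{lemma}\label{lem-cubic}
Let $r$ be a power of $3$ and $u,v,w\in\F_r$, $u\ne0$. The polynomial $uZ^3+vZ+w$ has no root in $\F_r$ if and only if $-v/u=\rho^2$ for some $\rho\in\F_r^*$ and $\Tr_{r|3}\big(w/(u\rho^3)\big)\neq0$.
\end{lemma}
\begin{proof}
The additive map $z\mapsto uz^3+vz$ is onto unless its kernel contains some $\rho\ne0$, that is, unless $-v/u=\rho^2$. In that case the substitution $Z=\rho S$ gives $u\rho^3(S^3-S)+w$, and the image of $s\mapsto s^3-s$ is the kernel of $\Tr_{r|3}$.
\end{proof}

We regard $\PG(3,q)$ as the affine space $\AG(3,q)=\F_{q^3}$ together with a plane at infinity $\pi$. The origin is denoted by $O$, and $\N$, $\T$ are the norm and the trace from $\F_{q^3}$ to $\F_q$. Let $C$ be the cyclic group of order $q^2+q+1$ formed by the maps $z\mapsto cz$, with $\N(c)=1$. Its orbits on affine points are
\[
\cO_m=\{z\in\F_{q^3}\mid \N(z)=m\},\qquad m\in\F_q .
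\]
Here $\cO_0=\{O\}$, and $|\cO_m|=q^2+q+1$ if $m\neq 0$. The {\em weight} of a point of $\cO_m$ is $f(m)$, and the points of $\pi$ have weight zero. The weight of a pointset $\Delta$ is
\[
w(\Delta)=\sum_{m\in\F_q}f(m)\,|\Delta\cap\cO_m| .
\]
By Lemma~\ref{lem-f}, the weight of the whole space is
\begin{equation}\label{total}
f(0)-(q^2+q+1)f(0)=q(q+1)(1-\e).
\end{equation}

\section{Plane sections}\label{sec:sections}

In $\PG(3,q^2)$, with coordinates $(X_1,X_2,X_3,X_4)$, consider the curve
\[
\cA=\{(1,t,t^3,t^4)\mid t\in\F_{q^2}\}\cup\{(0,0,0,1)\}.
\]
For $\alpha,\beta\in\F_{q^2}$, $\alpha\ne0$, let $\Sigma_{\alpha,\beta}$ be the plane $\alpha X_1-\beta^3X_2+\alpha^3X_4=0$. Then $|\cA\cap\Sigma_{\alpha,\beta}|$ is the number of roots in $\F_{q^2}$ of
\begin{equation}\label{quartic}
\alpha^3Y^4-\beta^3Y+\alpha .
\end{equation}
Polynomials of this shape are studied in general in \cite{Blu}. We only need one case, which is settled by the action of the Frobenius map on the three pairs of opposite chords of the section, that is, by the classical cubic resolvent.

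\begin{prop}\label{one}
If $\Tr_{q^2|3}(\beta^2/\alpha)\ne0$, then $|\cA\cap\Sigma_{\alpha,\beta}|=1$.
\end{prop}
\begin{proof}
Let $y_1,\dots,y_4$ be the roots of \eqref{quartic} in an algebraic closure. To the three partitions of the roots into two pairs associate
\[
u_1=y_1y_2+y_3y_4,\qquad u_2=y_1y_3+y_2y_4,\qquad u_3=y_1y_4+y_2y_3 .
\]
For a quartic $Y^4+aY+b$ these are the roots of $U^3-4bU-a^2$. In our case $a=-\beta^3/\alpha^3$ and $b=\alpha^{-2}$. Hence $\alpha u_1,\alpha u_2,\alpha u_3$ are the roots of
\[
V^3-V-(\beta^2/\alpha)^3 ,
\]
which is irreducible over $\F_{q^2}$ by Lemma~\ref{lem-cubic}. Thus the $u_i$ are distinct and are permuted cyclically by $z\mapsto z^{q^2}$. From $u_1-u_2=(y_1-y_4)(y_2-y_3)$ and the two analogous identities, the $y_i$ are distinct as well. A permutation of four letters inducing a $3$-cycle on the three partitions is itself a $3$-cycle. Therefore exactly one $y_i$ lies in $\F_{q^2}$.
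\end{proof}

The size of a plane section is related to the character sum
\[
J(\alpha,\beta)=\sum_{y\in\F_{q^2}}\eta_{q^2}(y)\,\psi_{q^2}(\alpha y^2+\beta y).
\]
The proof relies on the usual evaluation of Weil sums by means of quadratic forms, as in \cite{FL}.

\begin{prop}\label{modulus}
For $\alpha\neq0$ we have $|J(\alpha,\beta)|^2=q^2\,|\cA\cap\Sigma_{\alpha,\beta}|$.
\end{prop}
\begin{proof}
Put $J=J(\alpha,\beta)$ and $\Gamma=\sum_{y}\psi_{q^2}(\alpha y^2+\beta y)$, so that $|\Gamma|^2=q^2$. For $c\in\F_{q^2}^*$, the map
\[
Q_c(z)=\Tr_{q^2|3}(\alpha c^2z^4+\beta cz^2)
\]
is a quadratic form on the $\F_3$-vector space $\F_{q^2}$. Since $cz^2=y$ has $1+\eta_{q^2}(cy)$ solutions,
\begin{equation}\label{Wc}
\sum_{z\in\F_{q^2}}\omega^{Q_c(z)}=\Gamma+\eta_{q^2}(c)J .
\end{equation}
The polar form of $Q_c$ is
\[
\Tr_{q^2|3}\big(\alpha c^2(z^3z'+zz'^3)-\beta czz'\big)=\Tr_{q^2|3}\big(z'^3(\alpha^3c^6z^9-\beta^3c^3z^3+\alpha c^2z)\big).
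\]
Dividing the inner bracket by $c^2z$, we see that $z\neq0$ belongs to the radical $R_c$ of this form if and only if $cz^2$ is a root of \eqref{quartic}. The roots of \eqref{quartic} are non-zero. Hence, if $\nu$ is a non-square of $\F_{q^2}$,
\[
|R_1|+|R_\nu|=2+2\,|\cA\cap\Sigma_{\alpha,\beta}| .
\]
The characteristic being odd, $Q_c$ vanishes on $R_c$, and so the square of the modulus of \eqref{Wc} is $q^2|R_c|$. It follows that
\[
2q^2+2|J|^2=|\Gamma+J|^2+|\Gamma-J|^2=q^2\big(|R_1|+|R_\nu|\big),
\]
as required.
\end{proof}

We now come back to $\F_q$. For $d,\sigma\in\F_q^*$ set
\[
S(d,\sigma)=\sum_{\lambda\in\F_q^*}\eta(\lambda)\,\eta(\lambda^2-\delta)\,\psi\Big(\lambda d+\frac{\sigma^2}{\lambda d}\Big).
\]

\begin{prop}\label{salie}
If $\Tr(\sigma)\ne0$, then $|S(d,\sigma)|=\sqrt q$.
\end{prop}
\begin{proof}
Let $\theta\in\F_{q^2}$ satisfy $\theta^2=\delta$, so that $\theta^q=-\theta$, and put
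\[
\alpha=-\frac{d}{\theta},\qquad \beta=-d-\frac{\sigma}{\theta}.
\]
For $y=y_1+\theta y_2$, with $y_1,y_2\in\F_q$, we have $\eta_{q^2}(y)=\eta(y_1^2-\delta y_2^2)$. If $\Tr_{q^2|q}$ is the relative trace, then
\[
\Tr_{q^2|q}(\alpha y^2+\beta y)=-dy_1y_2+dy_1+\sigma y_2,\qquad \Tr_{q^2|q}(\beta^2/\alpha)=-\sigma .
\]
By the second identity, Propositions~\ref{one} and \ref{modulus} give $|J(\alpha,\beta)|=q$.

On the other hand, let us split the sum $J(\alpha,\beta)$ along the one-dimensional $\F_q$-subspaces of $\F_{q^2}$. The subspace $y_2=0$ contributes $-1$ and the subspace $y_1=0$ contributes $-\eta(-\delta)$. By \eqref{gauss}, the subspace $y_1=\lambda y_2$, with $\lambda\ne0$, contributes
\[
\eta(\lambda^2-\delta)\left(\eta(-\lambda d)\,g\,\psi\Big(\frac{(\lambda d+\sigma)^2}{\lambda d}\Big)-1\right).
\]
The terms not involving $g$ add up to $-1-\sum_{\lambda\in\F_q}\eta(\lambda^2-\delta)=0$. Therefore
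\[
J(\alpha,\beta)=\eta(-d)\,g\,\psi(2\sigma)\,S(d,\sigma),
\]
and the result follows from $|g|=\sqrt q$.
\end{proof}

\begin{remark}
It is essential that the two roots $\pm\theta$ of $Z^2-\delta$ are conjugate. If $\delta$ is a non-zero square, the analogue of $J$ is a product of two sums over $\F_q$. Each factor then has its own trace, and the hypothesis on $\sigma$ only controls the sum of the two traces.
\end{remark}

\section{Line classes}\label{sec:lines}

We first determine the possible weights of a line. The following identity will be used twice. If $a,\lambda\in\F_q^*$ and $c,d\in\F_q$, then $\psi(\lambda ct^3)=\psi\big((\lambda c)^{1/3}t\big)$, and hence \eqref{gauss} gives
\begin{equation}\label{cubicsum}
\sum_{t\in\F_q}\psi\big(\lambda(ct^3+at^2+d)\big)=\eta(\lambda a)\,g\,\psi\Big(\lambda d-\frac{c^2}{\lambda a^3}\Big).
\end{equation}

\begin{prop}\label{irreducible}
If $P\in\F_q[Z]$ is irreducible of degree three, then $\sum_{t\in\F_q}f(P(t))\in\{q,-q\}$.
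\end{prop}
\begin{proof}
Write $P=cZ^3+aZ^2+bZ+d$. The sum to be computed is
\[
\Phi=\sum_{\lambda\in\F_q^*}\eta(\lambda^2-\delta)\sum_{t\in\F_q}\psi(\lambda P(t)),
\]
and it is not affected by an invertible affine substitution in $Z$.

Suppose that $a=0$. By Lemma~\ref{lem-cubic} we may take $P=m(Z^3-Z+\sigma)$, where $m\ne0$ and $\Tr(\sigma)\neq0$. The character $t\mapsto\psi(\lambda m(t^3-t))$ is trivial exactly when $\lambda m\in\F_3$. Thus only $\lambda=\pm1/m$ contribute, and
\[
\Phi=q\,\eta(m^{-2}-\delta)\big(\psi(\sigma)+\psi(-\sigma)\big)=-q\,\eta(m^{-2}-\delta)=\pm q .
\]

Suppose that $a\neq0$. The substitution $Z\mapsto Z+\tau$ preserves $a$ and $c$ and replaces $b$ by $b+2a\tau$, so we may take $b=0$. Then $d\neq0$ and the reciprocal polynomial $dZ^3+aZ+c$ has no root in $\F_q$. By Lemma~\ref{lem-cubic}, $-a/d=\rho^2$ and $\sigma=c/(d\rho^3)$ has non-zero trace. Since $\sigma^2/d=-c^2/a^3$, equation \eqref{cubicsum} yields
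\[
\Phi=\eta(a)\,g\,S(d,\sigma).
\]
By Proposition~\ref{salie}, $|\Phi|=q$. By Lemma~\ref{lem-f}, $\Phi$ is an integer.
\end{proof}

\begin{cor}\label{weights}
A line of $\PG(3,q)$ has weight $0$ if it passes through $O$ or lies in $\pi$. Every other line has weight $q$ or $-q$.
\end{cor}
\begin{proof}
There is nothing to prove for a line of $\pi$. Let $\{u+tv\mid t\in\F_q\}$, $v\neq0$, be the affine part of a line $\ell$. If $O\in\ell$, we may take $u=0$. Cubing is a permutation of $\F_q$, so $w(\ell)=\sum_tf(t^3\N(v))=\sum_y f(y)=0$. If $O\notin\ell$, then $u/v\notin\F_q$. Hence $\N(u+tv)=P(t)$, where
\[
P=\N(v)\prod_{i=0}^2\big(Z+(u/v)^{q^i}\big)
\]
is irreducible over $\F_q$, and Proposition~\ref{irreducible} applies.
\end{proof}

Denote by $\cL^+$ and $\cL^-$ the sets of lines of weight $q$ and $-q$, respectively.

\begin{theorem}\label{main}
Let $q=3^n$, $n\ge2$, and $\e=(-1)^n$. The sets $\cL^+$ and $\cL^-$ are Cameron--Liebler line classes of $\PG(3,q)$ with parameters
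\[
x^+=\frac{(q+1)(q-\e)}{2},\qquad x^-=\frac{(q+1)(q-2+\e)}{2}.
\]
They contain no line through $O$ and no line of $\pi$.
\end{theorem}
\begin{proof}
Let $\cS$ be a spread and put $k^\pm=|\cS\cap\cL^\pm|$. One line of $\cS$ passes through $O$. Exactly one lies in $\pi$, because the $q^2+1$ lines of $\cS$ partition the $q^2+q+1$ points of $\pi$. These two lines are distinct, so $k^++k^-=q^2-1$ by Corollary~\ref{weights}. The weights of the lines of $\cS$ add up to \eqref{total}, whence $k^+-k^-=(q+1)(1-\e)$. It follows that $k^\pm=x^\pm$.
\end{proof}

The lines through $O$, the lines of $\pi$, or both, can be added to $\cL^\pm$. This gives the following result.

\begin{cor}\label{parameters}
Let $q=3^n$, with $n\ge3$ odd. There are Cameron--Liebler line classes of $\PG(3,q)$ with parameters
\[
\frac{(q+1)(q-3)}{2}+i\quad\mbox{ and }\quad\frac{(q+1)^2}{2}+i,\qquad i=0,1,2 .
\]
\end{cor}

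For $q=27$ the first of these values is $336$, and for $q=243$ it is $29280$. By the Klein correspondence, each value $x$ in Corollary~\ref{parameters} also gives an $x$-tight set of the hyperbolic quadric of $\PG(5,q)$. Such a set is met by every hyperplane in $x(q+1)$ or $x(q+1)+q^2$ points, see \cite[Section 2]{FMRXZ}.

\begin{cor}\label{affine}
Let $r$ be a prime power, $r\not\equiv1\pmod3$. The space $\AG(3,r)$ has a non-trivial Cameron--Liebler line class if and only if $r>3$.
\end{cor}
\begin{proof}
The trivial classes of $\AG(3,r)$ have parameter $0$, $1$, $r^2-1$ or $r^2$, and there are no other classes if $r\le3$, see \cite{DMSS}. If $r\ge9$ is a power of $3$, apply Theorem~\ref{main}. If $r\equiv2\pmod3$, $r\ge5$, take the class with parameter $(r+1)^2/3$ of \cite{FMRXZ}. By construction, its image on the Klein quadric misses two disjoint planes of the quadric. One of them represents the lines of a plane of $\PG(3,r)$, so the class is affine.
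\end{proof}

\subsection{Point line distribution}

\begin{prop}\label{points}
The number of lines of $\cL^\pm$ through a point of $\pi$ is $x^\pm$. Through a point of $\cO_m$, $m\ne0$, there pass
\[
\frac{(q+1)\big(q\pm(\cK(\delta m^2)+1)\big)}{2}
\]
lines of $\cL^\pm$.
\end{prop}
\begin{proof}
Let $k^\pm$ be the number of lines of $\cL^\pm$ through the given point. If the point is in $\pi$, the $q^2$ lines through it that are not in $\pi$ partition the affine points, and one of them contains $O$. Hence $k^\pm=x^\pm$, as in the proof of Theorem~\ref{main}.

If the point is in $\cO_m$, then $k^++k^-=q^2+q$. The lines through it cover the point itself $q^2+q+1$ times and any other point once. By \eqref{total} and Lemma~\ref{lem-f},
\[
q(k^+-k^-)=q(q+1)\big(1-\e+f(m)\big)=q(q+1)\big(\cK(\delta m^2)+1\big). \qedhere
\]
\end{proof}

\subsection{Plane line distribution}

The planes distinct from $\pi$ and not containing $O$ are the planes $\Pi_b$ with affine equation $\T(bz)=1$, where $b\in\F_{q^3}^*$.

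\begin{lemma}\label{planeweight}
$w(\Pi_b)=-\e q\,\big(\cK(\N(b)^2/\delta)+1\big)$.
\end{lemma}
\begin{proof}
Put $m=1/\N(b)$, so that $w(\Pi_b)=\sum_{\T(z)=1}f(m\N(z))$. Since $\T$ vanishes on $\F_q$, the set of elements of trace $1$ is disjoint from $\F_q$ and is a union of $q$ cosets of $\F_q$. Each coset contains exactly one element $z$ for which the irreducible polynomial $\prod_{i=0}^2(Z+z^{q^i})$ has the form $Z^3+Z^2+d$. Each irreducible polynomial of this form arises from three such elements. By Lemma~\ref{lem-cubic}, applied to the reciprocal polynomial, $Z^3+Z^2+d$ is irreducible if and only if $d=-\sigma^2$ for a (unique) $\sigma$ with $\Tr(\sigma)=1$. Thus, by \eqref{cubicsum},
\[
w(\Pi_b)=\sum_{\lambda\in\F_q^*}\eta(\lambda^2-\delta)\,\eta(\lambda m)\,g\,\psi\Big(-\frac1{\lambda m}\Big)\cdot 3\sum_{\Tr(\sigma)=1}\psi(-\lambda m\sigma^2).
\]
By \eqref{gauss},
\[
3\sum_{\Tr(\sigma)=1}\psi(-\lambda m\sigma^2)=\sum_{j=0}^2\omega^{-j}\sum_{\sigma\in\F_q}\psi(-\lambda m\sigma^2+j\sigma)=\eta(-\lambda m)\,g\left(1-\psi\Big(\frac1{\lambda m}\Big)\right).
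\]
Using $g^2=\e q$ and setting $\mu=1/\lambda$, we obtain
\begin{align*}
w(\Pi_b)&=q\sum_{\lambda\in\F_q^*}\eta(\lambda^2-\delta)\left(\psi\Big(-\frac1{\lambda m}\Big)-1\right)\\
&=q\Big(-\e\sum_{\mu\in\F_q^*}\eta(\mu^2-\delta^{-1})\,\psi(-\mu/m)+1-\e\Big).
\end{align*}
By Lemma~\ref{lem-f}, with $\delta^{-1}$ in place of $\delta$, the last sum equals $\cK(\N(b)^2/\delta)+\e$.
\end{proof}

\begin{prop}\label{planes}
A plane through $O$ contains $x^\pm$ lines of $\cL^\pm$. The plane $\Pi_b$ contains
\[
\frac{(q+1)\big(q\mp\e(\cK(\N(b)^2/\delta)+1)\big)}{2}
\]
lines of $\cL^\pm$.
\end{prop}
\begin{proof}
Let $\Pi\ne\pi$ be a plane containing $k^\pm$ lines of $\cL^\pm$. Adding the weights of the lines of $\Pi$ we get $q(k^+-k^-)=(q+1)w(\Pi)$. If $O\in\Pi$, then $k^++k^-=q^2-1$. In this case the $q+1$ lines of $\Pi$ through $O$ have weight zero, so $w(\Pi)=-qf(0)=q(1-\e)$. If $\Pi=\Pi_b$, then $k^++k^-=q^2+q$ and $w(\Pi)$ is given by Lemma~\ref{planeweight}.
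\end{proof}

Table~\ref{tab} collects these numbers. There $\kappa=\cK(\delta m^2)+1$ and $\kappa'=\cK(\N(b)^2/\delta)+1$.

\begin{table}[ht]
\caption{Lines of $\cL^+$ and $\cL^-$ incident with a point or a plane}\label{tab}
\centering
\begin{tabular}{|c|c|c|}
\hline
 & $\cL^+$ & $\cL^-$\\
\hline
the point $O$ & $0$ & $0$\\
a point of $\pi$ & $x^+$ & $x^-$\\
a point of $\cO_m$, $m\neq0$ & $(q+1)(q+\kappa)/2$ & $(q+1)(q-\kappa)/2$\\
\hline
the plane $\pi$ & $0$ & $0$\\
a plane through $O$ & $x^+$ & $x^-$\\
the plane $\Pi_b$ & $(q+1)(q-\e\kappa')/2$ & $(q+1)(q+\e\kappa')/2$\\
\hline
\end{tabular}
\end{table}

\subsection{The stabilizer}

We need the following case of a theorem of Kantor \cite{Kan}. A subgroup of $\GL(3,q)$ containing all the maps $z\mapsto cz$, $c\in\F_{q^3}^*$, either is $\GL(3,q)$ or consists of maps of the form $z\mapsto cz^{q^i}$.

\begin{theorem}\label{group}
The classes $\cL^+$ and $\cL^-$ have the same stabilizer in $\PGL(4,q)$. It has order $6(q^2+q+1)$ and consists of the maps
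\[
z\mapsto cz^{q^i},\qquad \N(c)=\pm1,\quad i=0,1,2 .
\]
Their stabilizer in the full collineation group has order $6n(q^2+q+1)$.
\end{theorem}
\begin{proof}
Since $q\ge9$, we have $|\kappa|,|\kappa'|\le2\sqrt q+1<q$. By Table~\ref{tab}, $O$ is the only point and $\pi$ is the only plane incident with no line of $\cL^+$, and the same holds for $\cL^-$. A collineation fixing either class is therefore a semilinear map of $\F_{q^3}$, and by Proposition~\ref{points} it preserves the weights of the points. Conversely, a semilinear map preserving the weights fixes both classes.

Let $H$ be the group of linear maps preserving the weights and let $D$ be the group of scalar maps. We have $C\le H$, and $\gcd(q-1,q^2+q+1)=1$. Hence $HD$ contains all the maps $z\mapsto cz$. If $HD=\GL(3,q)$, then $H$ contains the commutator subgroup $\SL(3,q)$. In that case $f$ is constant on $\F_q^*$ and one of $\cL^+$, $\cL^-$ is empty, against Theorem~\ref{main}. By the theorem of Kantor, the elements of $H$ have the form $z\mapsto cz^{q^i}$.

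Such a map belongs to $H$ if and only if $f(my)=f(y)$ for all $y\in\F_q$, where $m=\N(c)$. By \eqref{def-f} and the linear independence of characters, this means that $(\lambda^2-\delta)(\lambda^2-m^2\delta)$ is a non-zero square for all $\lambda\in\F_q$. The condition holds if $m^2=1$. If it held with $m^2\neq1$, then the smooth model of $Y^2=(\lambda^2-\delta)(\lambda^2-m^2\delta)$ would be a curve of genus one with $2q+2$ rational points, contradicting the Hasse bound. This determines $H$.

Finally, let $\N(c)=\delta$. The map $z\mapsto cz^3$ sends $\cO_m$ to $\cO_{\delta m^3}$, and it preserves the weights because $\cK(\delta^3m^6)=\cK(\delta m^2)$. Its companion automorphism generates the automorphism group of $\F_q$. So $H$ has index $n$ in the full stabilizer.
\end{proof}

The classes with parameter $(q^2-1)/2$ of \cite{DDMR, FMX} are invariant under a group of projectivities of order $(q-1)(q^2+q+1)/4$. This exceeds $6(q^2+q+1)$ as soon as $q>25$. The order of the stabilizer in $\PGL(4,q)$ is preserved by collineations and correlations, so we obtain the following result.

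\begin{cor}
Let $q=3^n$, with $n\ge4$ even. Then $\cL^+$ and $\cL^-$ have parameter $(q^2-1)/2$, and no collineation or correlation of $\PG(3,q)$ maps either of them to a class constructed in \cite{DDMR, FMX}.
\end{cor}

\end{document}
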